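# Multiple Allocation $k$-Hub Center and treewidth: single-exponential time and the optimal ratio 2

Claude

*Autonomous unpublished manuscript*

**Abstract.** Benedito, Melo and Pedrosa gave a $(2+\varepsilon)$-approximation for Multiple Allocation $k$-Hub Center in time $O^*((\mathrm{tw}/\varepsilon)^{O(\mathrm{tw})})$. We improve this in two ways. We reduce the running time to $O^*((1/\varepsilon)^{O(\mathrm{tw})})$, and we obtain ratio exactly $2$ in time $O^*(2^{O(\mathrm{tw}^2)})$. The first dependence on treewidth is optimal under ETH. The ratio $2$ is optimal even on stars, unless P = NP. Our method also removes the factor $\mathrm{tw}^{O(\mathrm{tw})}$ from the approximation scheme of Katsikarelis, Lampis and Paschos for $k$-Center.

## 1. Introduction

An instance of Multiple Allocation $k$-Hub Center (MA$k$HC) consists of a connected undirected graph $G=(V,E)$ with positive rational edge lengths, hub locations $\mathcal H\subseteq V$, a set $\mathcal D$ of pairs of client vertices called demands, and an integer $k$. Let $d$ be the shortest-path metric. The task is to choose $H\subseteq\mathcal H$ with $|H|\le k$ minimizing
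$$\max_{(a,b)\in\mathcal D}\ \min_{h\in H}\ \bigl(d(a,h)+d(h,b)\bigr).$$
We write $n=|V|$ and $\mathrm{tw}$ for the treewidth of $G$. The notation $O^*$ hides a fixed polynomial in the input size.

### Previous results

MA$k$HC has a polynomial-time $3$-approximation due to Pedrosa et al. (see [1]), and any smaller ratio is NP-hard on planar graphs [1]. The main theorem of Benedito, Melo and Pedrosa [1] is a $(2+\varepsilon)$-approximation in time $O^*((\mathrm{tw}/\varepsilon)^{O(\mathrm{tw})})$. They obtain ratio $2$ only when the optimal value, for integer lengths, is an additional parameter. They ask whether there is an efficient approximation scheme parameterized by treewidth.

For the special case $k$-Center, Katsikarelis, Lampis and Paschos [6] give a $(1+\varepsilon)$-approximation in time $O^*((\mathrm{tw}/\varepsilon)^{O(\mathrm{tw})})$. Both algorithms use the rounding method of Lampis [9]. To our knowledge, these are the best previous bounds.

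### New results

All algorithms are deterministic, and $0<\varepsilon\le 1/2$.

**Theorem 1.** MA$k$HC has a $(2+\varepsilon)$-approximation running in time $O^*((1/\varepsilon)^{O(\mathrm{tw})})$. Within the same time, $k$-Center and $k$-Supplier on undirected edge-weighted graphs have a $(1+\varepsilon)$-approximation.

For fixed $\varepsilon$, these algorithms are polynomial even when the treewidth is $O(\log n)$.

**Theorem 2.** MA$k$HC has a $2$-approximation running in time $O^*(2^{O(\mathrm{tw}^2)})$.

**Theorem 3.** (a) Approximating MA$k$HC within any ratio below $2$ is NP-hard on unweighted stars. (b) Under the Exponential Time Hypothesis (ETH), no ratio below $3$ is achievable in time $O^*(2^{o(\mathrm{tw})})$.

Thus, unless P = NP, the best ratio attainable in FPT time for treewidth is exactly $2$, and the question of [1] has a negative answer. We leave open whether ratio exactly $2$ is possible in single-exponential time.

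### Ideas

The earlier algorithms round distances at every level of a balanced tree decomposition. This needs precision about $\varepsilon/\log n$ or finer, which causes the factor $\mathrm{tw}^{O(\mathrm{tw})}$. For Theorem 1 we instead round distances to persistent reference points, called *stations*. A station is placed where a bag has a gap in its distance scales, so all short paths crossing the bag nearby must pass very close to it. Keeping the same station causes no further error, and changes of station can be charged to the distance travelled.

For Theorem 2 we do not round. A demand can be certified at any vertex of a suitable path, and we restrict these certificates to a sparse hierarchy of bags.

Several ingredients are borrowed. Inequality (1) below is from [1]. Guessing the help supplied from outside a subtree is standard [4]. Lemma 4 uses the Helly argument for brambles [10]. Counting Lipschitz functions along nested nets goes back to [7], and choosing landmarks by distance scale is in the spirit of [11].

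## 2. Common framework

### 2.1 Tree decompositions

A tree decomposition of width at most $2\,\mathrm{tw}+1$ can be found in time $O^*(2^{O(\mathrm{tw})})$ [8]. A decomposition of width $w$ can be converted in polynomial time to a rooted binary one of width at most $3w+2$ and depth $O(\log n)$ [2]. We therefore fix a rooted binary decomposition $(T,(X_\nu))$ of depth $\Delta=O(\log n)$ whose bags have size at most $t=O(\mathrm{tw})$.

Every node counts as its own ancestor and descendant, and $T_\nu$ is the subtree rooted at $\nu$. We use the standard separation property.

**(S)** If $u\in X_\alpha$, $v\in X_\beta$, and $\nu$ lies on the $\alpha$–$\beta$ path of $T$, then every $u$–$v$ path meets $X_\nu$. In particular, $d(u,v)=\min_{x\in X_\nu}(d(u,x)+d(x,v))$.

Give each hub location a *home* node whose bag contains it. Let $\mathcal H_\nu$ be the set of locations with home in $T_\nu$. For $H^*\subseteq\mathcal H$, put $H^*_\nu=H^*\cap\mathcal H_\nu$. The distance to the empty set is $\infty$.

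### 2.2 Attaching each demand to one bag

The optimum is one of the polynomially many numbers $d(a,h)+d(h,b)$. We try each as the value $r$ and return the best solution of size at most $k$ found. It suffices to analyze the run with $r=\mathrm{OPT}$. The case $r=0$ is trivial, so assume $r>0$.

For a demand $D=(a,b)$, let
$$E_D=\{v\in V: d(a,v)+d(v,b)\le r\}.$$
A solution of value at most $r$ meets every $E_D$. Conversely, for every $H$ the triangle inequality gives
$$\min_{h\in H}\bigl(d(a,h)+d(h,b)\bigr)\le r+2\,d(E_D,H).\tag{1}$$

**Lemma 4.** For each demand $D$, one can find in polynomial time a node $\nu(D)$ such that every $h\in E_D$ is joined to $X_{\nu(D)}$ by a path in $G[E_D]$ of length at most $r/2$.

*Proof.* Let $h\in E_D$. If $u$ is on a shortest $a$–$h$ path, then $d(a,u)+d(u,b)\le d(a,h)+d(h,b)\le r$. So this path lies in $G[E_D]$, and the same holds for $b$.

Any $h,h'\in E_D$ are therefore joined in $G[E_D]$ by a walk through $a$ and a walk through $b$, of total length at most $2r$. Hence $G[E_D]$ has diameter at most $r$.

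Consider the balls of radius $r/2$ in the metric of $G[E_D]$. Each is connected. Any two intersect or are joined by an edge, since they cover a shortest path between their centers. So the nodes whose bags meet a given ball form a subtree of $T$, and these subtrees pairwise intersect. By the Helly property they have a common node, which we find by testing all nodes. ∎

### 2.3 A dynamic programming template

Both algorithms specify three things at each node $\nu$:

- a list $\Gamma_\nu$ of *contexts*;
- an efficient test of whether a set $H\subseteq\mathcal H_\nu$ is *valid* for a context;
- an efficiently computable *signature* $\sigma_\nu(H)$ for $H\subseteq\mathcal H_\nu$.

The algorithm computes tables of hub sets bottom-up. A *candidate* at $\nu$ is the union of one set from the table of each child and any set of locations with home $\nu$. For each context and each signature, the table keeps one smallest candidate that has this signature and is valid for this context, if there is one. If each node has at most $\Lambda$ contexts and at most $\Lambda$ possible signatures, this takes time $O^*(2^t\Lambda^{O(1)})$.

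For the analysis, fix a solution $H^*$ and choose an *intended context* at every node. Define bottom-up
$$C_\nu=\{h\in H^*:h\text{ has home }\nu\}\ \cup\bigcup_{\mu\text{ child of }\nu}R_\mu .$$
If $C_\nu$ is valid for the intended context, let $R_\nu$ be the set kept for this context and the signature $\sigma_\nu(C_\nu)$. Then $R_\nu$ is also valid for the intended context, and inductively
$$\sigma_\nu(R_\nu)=\sigma_\nu(C_\nu),\qquad |R_\nu|\le|C_\nu|\le|H^*_\nu|.$$
Consequently, the root table contains a valid set of size at most $|H^*|$ once we prove the following.

**(V)** If $R_\mu$ is defined for all proper descendants $\mu$ of $\nu$, then $C_\nu$ is valid for the intended context at $\nu$.

## 3. Stations

Put $K=\lceil180/\varepsilon\rceil$, $\gamma=\varepsilon/2$, and $\delta_j=K^{-j}$ for $j\ge0$.

The *level* $\lambda_\nu(x)$ of $x\in X_\nu$ is the least $j\ge0$ such that
$$\text{no }y\in X_\nu\text{ satisfies }\ \delta_{j+1}<d(x,y)\le\delta_j.\tag{2}$$
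These distance ranges are disjoint, so $\lambda_\nu(x)\le t-1$.

Process the nodes top-down, and the vertices of each bag in any order. When processing $x\in X_\nu$, let $j=\lambda_\nu(x)$. Create a *station* of level $j$ located at $x$, unless a level-$j$ station already created at an ancestor of $\nu$ is within distance $4\delta_{j+1}$ of $x$.

A station remembers its level and the node where it was created. As an argument of $d$ or of a function on $V$, it stands for its location. The *mesh* of a level-$j$ station $s$ is $\eta_s=\delta_{j+1}$. We write $\lceil a\rceil_s$ for $a$ rounded up to a multiple of $\eta_s$.

A level-$j$ station $s$ is *active* at $\nu$ if it was created at an ancestor of $\nu$ and some $y\in X_\nu$ satisfies
$$\lambda_\nu(y)\ge j\quad\text{and}\quad d(s,y)\le\delta_j/4.$$

### 3.1 Short paths can be routed through active stations

**Lemma 5.** Let $\alpha$ be an ancestor of $\beta$, and let $u\in X_\alpha$ and $v\in X_\beta$ satisfy $d(u,v)\le1$. The nodes of the $\alpha$–$\beta$ path can be partitioned, from top to bottom, into nonempty segments $I_1,\dots,I_q$ with stations $s_1,\dots,s_q$ such that $s_l$ is active at every node of $I_l$ and
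$$d(u,s_1)+\sum_{l<q}d(s_l,s_{l+1})+d(s_q,v)+\sum_{l\le q}\eta_{s_l}\ \le\ d(u,v)+\gamma.\tag{3}$$

*Proof.* Let the nodes be $\nu_0=\alpha,\dots,\nu_p=\beta$. By repeated use of (S), choose vertices $x_i\in X_{\nu_i}$, with $x_0=u$, that occur in order along one shortest $u$–$v$ path. Repetitions are allowed.

Start the first segment at index $i_1=0$. When segment $l$ starts at $i_l$, put $j_l=\lambda_{\nu_{i_l}}(x_{i_l})$. By construction, some level-$j_l$ station $s_l$ created at an ancestor of $\nu_{i_l}$ satisfies $d(s_l,x_{i_l})\le4\eta_{s_l}$. Start the next segment at the first index $i>i_l$ such that
$$d(x_{i_l},x_i)>\delta_{j_l}/8\qquad\text{or}\qquad\lambda_{\nu_i}(x_i)<j_l.$$
If there is none, segment $l$ is the last. At each node $\nu_i\in I_l$, the vertex $x_i$ witnesses that $s_l$ is active, because $4\delta_{j_l+1}+\delta_{j_l}/8\le\delta_{j_l}/4$.

Let $S=\sum_l\eta_{s_l}$. By the triangle inequality, the left side of (3) is at most $d(u,v)+9S$. We bound the terms of $S$ as follows.

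- If segment $l$ ends for the first reason, then $\eta_{s_l}\le 8\,d(x_{i_l},x_{i_{l+1}})/K$. These terms sum to at most $8/K$.
- If it ends for the second reason, then $\eta_{s_l}\le\eta_{s_{l+1}}/K$. These terms sum to at most $S/K$.
- The last segment contributes at most $1/K$.

Thus $S\le9/(K-1)\le10/K$, and $9S\le\gamma$. ∎

### 3.2 Active stations carry little information

**Lemma 6.** For $y\in X_\nu$ and $j\ge0$, at most $K$ level-$j$ stations created at ancestors of $\nu$ lie within distance $\delta_j/2$ of $y$.

*Proof.* Among these stations, take one created closest to the root. Let $P$ be a shortest path from it to $y$. Its length is at most $\delta_j/2$.

Let $s$ be any of the stations, created at a node $\mu$. By (S), $P$ contains a vertex $p_s\in X_\mu$. We have $d(s,p_s)\le d(s,y)+d(y,p_s)\le\delta_j$. Condition (2), applied to $s$ in $X_\mu$, gives $d(s,p_s)\le\delta_{j+1}$.

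By the creation rule, the stations under consideration are pairwise more than $4\delta_{j+1}$ apart. So the vertices $p_s$ are pairwise more than $2\delta_{j+1}$ apart. They all lie on $P$, so there are at most $1+K/4\le K$ of them. ∎

A *label* at $\nu$ is a pair $(s,\theta)$ with $s$ active at $\nu$ and $\theta\in\eta_s\mathbb Z$. A function $F$ is *Lipschitz* if $|F(u)-F(v)|\le d(u,v)$ throughout its domain.

**Lemma 7.** For each $\nu$, one can list in time $O^*(K^{O(t)})$ at most $(3K)^{6t}$ sets of labels, called *menus*, each of size at most $18K^2t$, with the following property. For every Lipschitz $F:V\to\mathbb R$ with $F(X_\nu)\subseteq[0,2]$, some menu contains every label $(s,\theta)$ with $|\theta-F(s)|\le\eta_s$.

*Proof.* Greedily choose $M_0\subseteq\dots\subseteq M_{t-1}\subseteq X_\nu$, where $M_j$ is maximal with pairwise distances greater than $\delta_j/4$. Every vertex of $X_\nu$ is within $\delta_j/4$ of $M_j$. Let
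$$N_j=\{u\in M_j:\ d(u,y)\le\delta_j/4\text{ for some }y\in X_\nu\text{ with }\lambda_\nu(y)\ge j\}.$$
We first show that
$$\sum_j|N_j|\le6t.\tag{4}$$

Let $j\ge2$ and $u\in N_j$, with witness $y$. Since $\lambda_\nu(y)>j-1$, some $y'\in X_\nu$ has $\delta_j<d(y,y')\le\delta_{j-1}$. Choose $u'\in M_j$ within $\delta_j/4$ of $y'$. Then $0<d(u,u')\le2\delta_{j-1}$.

Distinct points of $M_{j-2}$ are more than $\delta_{j-2}/4\ge4\delta_{j-1}$ apart. So $u\mapsto u'$ maps $N_j\cap M_{j-2}$ injectively into $M_j\setminus M_{j-2}$. Hence $|N_j|\le2|M_j\setminus M_{j-2}|$. Each vertex lies in at most two of these differences, so $\sum_{j\ge2}|N_j|\le4t$. Adding $|N_0|+|N_1|\le2t$ proves (4).

Every active level-$j$ station is within $\delta_j/2$ of a point of $N_j$. By Lemma 6 and (4), at most $6Kt$ stations are active.

The *profile* of $F$ is the list of integers $\lfloor F(u)/\delta_j\rfloor$ over all $j$ and all $u\in N_j$. We enumerate profiles by increasing $j$. An entry with $j=0$ has at most three possible values. For $j\ge1$, each $u\in N_j$ is within $\delta_j/4+\delta_{j-1}/4\le\delta_{j-1}/2$ of a point of $N_{j-1}$. The earlier entries therefore confine $F(u)$ to an interval of length $2\delta_{j-1}$, leaving at most $3K$ values for the new entry. By (4), we list at most $(3K)^{6t}$ profiles.

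For an active level-$j$ station $s$, the profile confines $F(s)$ to an interval of length $2\delta_j$. Put into the menu of this profile all labels $(s,\theta)$ with $\theta$ within $\eta_s$ of that interval. There are at most $2K+3\le3K$ such labels per station. ∎

A *selection* at $\nu$ is a menu together with a subset of at most $t$ of its labels. Since $\sum_{i\le t}\binom mi\le(em/t)^t$ for $m\ge t$, the number of selections is at most
$$(3K)^{6t}(18eK^2)^t=K^{O(t)}.\tag{5}$$

## 4. Proof of Theorem 1

**Proposition 8.** Let $\rho>0$, and let $\mathcal Q$ be a list of vertex sets, each assigned to a node whose bag contains it. Suppose some $H^*\subseteq\mathcal H$ satisfies $d(Q,H^*)\le\rho$ for all $Q\in\mathcal Q$. Then in time $O^*((1/\varepsilon)^{O(t)})$ we can find $H\subseteq\mathcal H$ with $|H|\le|H^*|$ and $d(Q,H)\le(1+\varepsilon)\rho$ for all $Q\in\mathcal Q$.

This implies Theorem 1. For MA$k$HC, take $\rho=r/2$ and the sets $E_D\cap X_{\nu(D)}$. An optimal solution satisfies the hypothesis by Lemma 4, and the output has value at most $(2+\varepsilon)r$ by (1). For $k$-Supplier and $k$-Center, take the singletons of the clients and try every client–location distance as $\rho$. Radius zero is again trivial.

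To prove the proposition, scale the lengths so that $\rho=1$, construct the stations, and use the template of Section 2.3 as follows.

### 4.1 Signatures

For $H\subseteq\mathcal H_\nu$, let $F_H(v)=\min\{2,d(v,H)\}$ and
$$\sigma_\nu(H)=\bigl(\lceil F_H(s)\rceil_s\bigr)_{s\text{ active at }\nu}.$$
For every label $(s,\theta)$ with $\theta<2$, the signature determines whether $d(s,H)\le\theta$.

**Lemma 9.** There are $K^{O(t)}$ signatures at $\nu$.

*Proof.* Assume some station is active, since otherwise there is only one signature. Take a menu $\mathcal L$ for $F_H$ from Lemma 7, and let
$$\mathcal L^-=\{(s,\theta)\in\mathcal L:\theta<F_H(s)\}.$$
For each active $s$, the largest $\theta$ paired with $s$ in $\mathcal L^-$ is $\lceil F_H(s)\rceil_s-\eta_s$. So $\mathcal L^-$ determines the signature.

An active station lies in the bag of an ancestor of $\nu$. By (S), a label $(s,\theta)\in\mathcal L$ belongs to $\mathcal L^-$ exactly when
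$$\theta<2\quad\text{and}\quad\theta-d(s,x)<d(x,H)\ \text{ for all }x\in X_\nu.$$
For each $x\in X_\nu$, choose a label of $\mathcal L^-$ maximizing $\theta-d(s,x)$. Let $A$ be the set of chosen labels, and put $m_A(x)=\max_{(s,\theta)\in A}(\theta-d(s,x))$. Since $m_A(x)<d(x,H)$ for all $x$,
$$\mathcal L^-=\{(s,\theta)\in\mathcal L:\ \theta<2\text{ and }\theta-d(s,x)\le m_A(x)\text{ for all }x\in X_\nu\}.$$
Thus the selection $(\mathcal L,A)$ determines the signature, and (5) applies. ∎

### 4.2 Contexts and validity

The only context at the root is the constant function $2$. At any other node $\nu$, each selection $(\mathcal L,A)$ gives the context
$$g(x)=\min\Bigl\{2,\ \min_{(s,\theta)\in A}\bigl(\theta+d(s,x)\bigr)\Bigr\},\qquad x\in X_\nu.$$

A set $H\subseteq\mathcal H_\nu$ is *valid* for $g$ if every $Q$ assigned to a node of $T_\nu$ contains a vertex $v$ such that
$$d(v,H)\le1+\varepsilon\qquad\text{or}\qquad g(x)+d(x,v)\le1+\varepsilon\ \text{ for some }x\in X_\nu.$$
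At the root the second alternative is impossible, so a valid set has the required distances. By (5) and Lemma 9, the running time is $O^*(K^{O(t)})$. It remains to choose intended contexts and prove (V).

Let $\nu$ be a non-root node and let $f:X_\nu\to[0,2]$ be Lipschitz. A pair $(s,\theta)$ *dominates* $f$ if $f(x)\le\theta+d(s,x)$ for all $x\in X_\nu$. Define $\hat f(x)$ to be the minimum of $2$ and of all values $\theta+d(s,x)$ over the labels at $\nu$ that dominate $f$. Then $f\le\hat f$, and every label at $\nu$ that dominates $f$ also dominates $\hat f$.

Moreover, $\hat f$ is a context. This is trivial for an empty bag. Otherwise, extend $f$ to the Lipschitz function $F(v)=\max_{x\in X_\nu}(f(x)-d(x,v))$. A label $(s,\theta)$ dominates $f$ exactly when $\theta\ge F(s)$. So only the labels $(s,\lceil F(s)\rceil_s)$ matter, and by Lemma 7 these lie in one menu. Keeping one minimizing label for each $x$ with $\hat f(x)<2$ gives a selection that defines $\hat f$.

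For every node $\nu$ and $y\in X_\nu$, put
$$b_\nu(y)=\begin{cases}d(y,H^*_\nu)+\gamma&\text{if }d(y,H^*_\nu)\le1,\\ \infty&\text{otherwise.}\end{cases}$$
We define the intended contexts $g_\nu$ top-down. The root has context $2$. For a child $\mu$ of $\nu$ and $x\in X_\mu$, set
$$f_\mu(x)=\min\Bigl\{2,\ \min_{y\in X_\nu}\bigl(\min\{g_\nu(y),b_\nu(y)\}+d(y,x)\bigr)\Bigr\},\qquad g_\mu=\hat f_\mu.\tag{6}$$
The function $f_\mu$ is Lipschitz with values in $[0,2]$, so $g_\mu$ is a context.

### 4.3 The errors do not accumulate

**Lemma 10.** If $R_\mu$ is defined for all proper descendants $\mu$ of $\nu$, then $d(y,C_\nu)\le b_\nu(y)$ for all $y\in X_\nu$.

*Proof.* Assume $b_\nu(y)<\infty$, and let $h\in H^*_\nu$ be closest to $y$. Apply Lemma 5 to $y$ and $h$, along the path from $\nu$ to the home of $h$. Define
$$\theta_q=\lceil d(s_q,h)\rceil_{s_q},\qquad\theta_l=\lceil\theta_{l+1}+d(s_l,s_{l+1})\rceil_{s_l}\quad(l<q).$$
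By (3), $\theta_1+d(y,s_1)\le b_\nu(y)<2$. In particular, every $\theta_l$ is less than $2$.

We show bottom-up that $d(s_l,C_\mu)\le\theta_l$ whenever $\mu\in I_l$. This holds at the home of $h$, where $h\in C_\mu$. Suppose it holds at $\mu\ne\nu$. Since $s_l$ is active at $\mu$ and $\sigma_\mu(R_\mu)=\sigma_\mu(C_\mu)$, we have $d(s_l,R_\mu)\le\theta_l$. The parent $\mu'$ satisfies $R_\mu\subseteq C_{\mu'}$. This proves the claim at $\mu'$, directly if $\mu'\in I_l$ and by the triangle inequality if $\mu'\in I_{l-1}$.

Finally, $d(y,C_\nu)\le d(y,s_1)+\theta_1\le b_\nu(y)$. ∎

**Lemma 11.** If $v\in X_\nu$, $h\in H^*\setminus H^*_\nu$ and $d(h,v)\le1$, then $g_\nu(v)\le1+\varepsilon$.

*Proof.* Let $\alpha$ be the highest ancestor of $\nu$ with $h\notin H^*_\alpha$, and let $\alpha'$ be its parent. By (S), a shortest $h$–$v$ path visits some $y\in X_{\alpha'}$ and then some $u\in X_\alpha$. By (6),
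$$f_\alpha(u)\le b_{\alpha'}(y)+d(y,u)\le d(h,u)+\gamma.$$
Apply Lemma 5 to $u$ and $v$, along the path from $\alpha$ to $\nu$. Define
$$\theta_1=\lceil f_\alpha(u)+d(u,s_1)\rceil_{s_1},\qquad\theta_{l+1}=\lceil\theta_l+d(s_l,s_{l+1})\rceil_{s_{l+1}}.$$

We show top-down that $(s_l,\theta_l)$ dominates $f_\mu$ whenever $\mu\in I_l$. Since $s_l$ is active there, the pair then also dominates $g_\mu$. At $\alpha$ the claim follows from the Lipschitz property of $f_\alpha$.

Suppose it holds at $\mu\in I_l$. Let $\mu'$ be the next node, and let $x\in X_{\mu'}$. By (S), some $z\in X_\mu$ lies on a shortest $s_l$–$x$ path. Hence
$$f_{\mu'}(x)\le g_\mu(z)+d(z,x)\le\theta_l+d(s_l,x).$$
If $\mu'\in I_{l+1}$, the last expression is at most $\theta_{l+1}+d(s_{l+1},x)$. So the claim holds at $\mu'$ in either case.

Using (3), we conclude that
$$g_\nu(v)\le\theta_q+d(s_q,v)\le f_\alpha(u)+d(u,v)+\gamma\le d(h,v)+2\gamma\le1+\varepsilon.\qquad∎$$

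**Proof of (V).** First let $Q$ be assigned to $\nu$ itself. Choose $v\in Q\subseteq X_\nu$ and $h\in H^*$ with $d(v,h)\le1$. If $h\in H^*_\nu$, Lemma 10 gives $d(v,C_\nu)\le1+\gamma$. Otherwise, Lemma 11 gives $g_\nu(v)\le1+\varepsilon$. Either way the validity condition holds for $Q$.

Now let $Q$ be assigned within $T_\mu$ for a child $\mu$ of $\nu$. The set $R_\mu\subseteq C_\nu$ is valid for $g_\mu$. If $d(Q,R_\mu)\le1+\varepsilon$, we are done. Otherwise, some $v\in Q$ and $x\in X_\mu$ satisfy
$$f_\mu(x)+d(x,v)\le g_\mu(x)+d(x,v)\le1+\varepsilon<2.$$
By (6) and the triangle inequality, some $y\in X_\nu$ satisfies $\min\{g_\nu(y),b_\nu(y)\}+d(y,v)\le1+\varepsilon$. If the minimum is $g_\nu(y)$, this is the second alternative of validity. If it is $b_\nu(y)$, Lemma 10 gives the first.

This proves (V), Proposition 8 and Theorem 1. ∎

## 5. Proof of Theorem 2

Write $\operatorname{Cov}(H)=\{v\in V:d(v,H)\le r/2\}$. By (1), it suffices to find at most $k$ hubs $H$ such that $\operatorname{Cov}(H)$ meets every $E_D$.

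**Lemma 12.** Let $Y,Z\subseteq V$, and suppose every $Y$–$Z$ path meets $X_\nu$. In time $O^*((|Z|+1)^t)$ one can list at most $(|Z|+1)^t$ sets that include $\operatorname{Cov}(H)\cap Z$ for every $H\subseteq Y$.

*Proof.* We have
$$\operatorname{Cov}(H)\cap Z=\bigcup_{x\in X_\nu}\{z\in Z:d(z,x)\le r/2-d(x,H)\}.$$
The set for $x$ is a prefix of $Z$ sorted by distance from $x$. List all unions of one prefix for each $x$. ∎

### 5.1 The algorithm

Call a node a *checkpoint* if its depth is divisible by $t$. The root has depth $0$. For each node $\nu$, define three vertex sets.

- $A_\nu$ is the union of the bags of the checkpoint ancestors of $\nu$. Thus $|A_\nu|\le\Delta+t$.
- $B_\nu$ is the union of the bags of the descendants of $\nu$ of depth at most $t\lceil\operatorname{depth}(\nu)/t\rceil$. Thus $X_\nu\subseteq B_\nu$ and $|B_\nu|\le t2^t$.
- $Z_\nu$ is the union, over all ancestors $\alpha$ of $\nu$, of $X_\alpha$ and of $B_{\alpha'}$ for the sibling $\alpha'$ of $\alpha$, if it exists. Thus $|Z_\nu|\le(\Delta+1)\,t\,2^{t+1}$.

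If $\nu$ is a checkpoint, then $B_\nu=X_\nu$. Otherwise $B_\mu\subseteq B_\nu$ for each child $\mu$. In both cases $Z_\nu\subseteq Z_\mu$ for each child $\mu$.

We use the template of Section 2.3 with the following choices.

- The signature is $\sigma_\nu(H)=\operatorname{Cov}(H)\cap Z_\nu$. By (S), Lemma 12 applies with $Y=\mathcal H_\nu$ and $Z=Z_\nu$.
- The only root context is $\emptyset$. At any other node, a context is the union of an arbitrary subset of $A_\nu$ and a set from the list of Lemma 12 for $Y=\mathcal H\setminus\mathcal H_\nu$ and $Z=B_\nu$. The lemma again applies by (S).
- A set $H$ is valid for a context $W$ at $\nu$ if $\operatorname{Cov}(H)\cup W$ meets $E_D$ for every demand with $\nu(D)\in T_\nu$.

There are at most $(|Z_\nu|+1)^t$ signatures and at most $2^{\Delta+t}(t2^t+1)^t$ contexts. Since $\Delta=O(\log n)$ and $(\Delta+1)^t\le2^{t^2+(\log_2(\Delta+1))^2}$, both numbers are at most $2^{O(t^2)}n^{O(1)}$. This gives the claimed running time. A valid set at the root has value at most $2r$ by (1).

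### 5.2 Correctness

Fix an optimal solution $H^*$. For a non-root node $\mu$, let $\kappa(\mu)$ be its nearest proper ancestor that is a checkpoint. The intended contexts are $W_{\mathrm{root}}=\emptyset$ and
$$W_\mu=W_{\kappa(\mu)}\cup\bigl(B_\mu\cap\operatorname{Cov}(H^*_{\kappa(\mu)}\setminus H^*_\mu)\bigr).\tag{7}$$
By induction, $W_\kappa\subseteq A_\kappa$ at every checkpoint $\kappa$. Hence every $W_\mu$ is a context.

For a child $\mu$ of $\nu$, we have
$$W_\mu\subseteq W_\nu\cup\bigl(B_\mu\cap\operatorname{Cov}(H^*_\nu\setminus H^*_\mu)\bigr).\tag{8}$$
If $\nu$ is a checkpoint, this is (7). Otherwise $\kappa(\mu)=\kappa(\nu)$ and $B_\mu\subseteq B_\nu$. Then (8) follows by splitting $H^*_{\kappa(\mu)}\setminus H^*_\mu$ into $H^*_{\kappa(\nu)}\setminus H^*_\nu$ and $H^*_\nu\setminus H^*_\mu$.

Whenever the sets involved are defined, we also have
$$\operatorname{Cov}(H^*_\nu)\cap Z_\nu\subseteq\operatorname{Cov}(C_\nu),\qquad\operatorname{Cov}(H^*_\nu)\cap Z_\nu\subseteq\operatorname{Cov}(R_\nu).\tag{9}$$
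This follows by induction from the leaves. The first inclusion follows from the second at the children, using $Z_\nu\subseteq Z_\mu$ and the definition of $C_\nu$. The second follows from the first because the signatures agree.

**Proof of (V).** Let $\mu$ be a child of $\nu$, and let $w\in B_\mu$ be within $r/2$ of some $h\in H^*_\nu\setminus H^*_\mu$. If $h$ has home $\nu$, then $h\in C_\nu$. Otherwise $h\in H^*_{\mu'}$ for the sibling $\mu'$ of $\mu$. Since $B_\mu\subseteq Z_{\mu'}$, (9) gives $w\in\operatorname{Cov}(R_{\mu'})$. In both cases $w\in\operatorname{Cov}(C_\nu)$. So (8) yields
$$\operatorname{Cov}(R_\mu)\cup W_\mu\subseteq\operatorname{Cov}(C_\nu)\cup W_\nu.$$
As $R_\mu$ is valid for $W_\mu$, this handles all demands attached within $T_\mu$.

Now let $\nu(D)=\nu$, and choose $h\in H^*\cap E_D$. Lemma 4 gives a path $P$ in $G[E_D]$ of length at most $r/2$ from $h$ to some $v\in X_\nu$. If $h\in H^*_\nu$, then (9) gives $v\in\operatorname{Cov}(C_\nu)$, because $X_\nu\subseteq Z_\nu$.

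Otherwise, consider the sequence $\nu,\kappa(\nu),\kappa(\kappa(\nu)),\dots$, which ends at the root. Let $\mu$ be its last member with $h\notin H^*_\mu$. Then $h\in H^*_{\kappa(\mu)}\setminus H^*_\mu$. By (S), $P$ contains a vertex $w\in X_\mu\subseteq B_\mu$. Since $d(h,w)\le r/2$, (7) gives $w\in W_\mu\subseteq W_\nu$.

In both cases $E_D$ meets $\operatorname{Cov}(C_\nu)\cup W_\nu$. This proves (V) and Theorem 2. ∎

## 6. Proof of Theorem 3

**(a)** Let $(J,k)$ be a Vertex Cover instance with $k\ge1$ and at least one edge. Let $G$ be the unweighted star with leaf set $V(J)$. All vertices are clients, the leaves are the hub locations, and the demands are the edges of $J$.

A hub $h$ serves a demand $(a,b)$ at cost $2$ if $h\in\{a,b\}$, and at cost $4$ otherwise. The optimum is therefore $2$ if $J$ has a vertex cover of size at most $k$, and $4$ if it does not. Any ratio below $2$ distinguishes these cases.

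**(b)** We use the reduction of [1, Section 3]. Under ETH, Vertex Cover has no $2^{o(p+m)}$-time algorithm on graphs with $p$ vertices and $m$ edges [5]. We may assume the graph is connected, since components can be solved separately.

Subdivide every edge twice. This increases the vertex cover number by exactly $m$ and produces a triangle-free graph $G$ with $\mathrm{tw}\le p+2m$. Give all edges length $1$, make every vertex a client and a hub location, and make every edge a demand.

A hub serves a demand at cost $1$ if it is an endpoint, and at cost at least $3$ otherwise. A ratio below $3$ in time $O^*(2^{o(\mathrm{tw})})$ would therefore solve Vertex Cover in time $2^{o(p+m)}$. ∎

**Remark.** For $k$-Center, the polynomial dependence of the base on $1/\varepsilon$ in Theorem 1 is also necessary. Under the Strong ETH, for every fixed integer $R\ge1$, distance-$R$ domination in unweighted graphs has no $O^*(c^{\mathrm{tw}})$ algorithm with $c<2R+1$ [3]. A $(1+\frac1{R+1})$-approximation for $k$-Center decides that problem.
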